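# A short proof of the Avram–Taqqu conjecture on $M_2$ convergence of moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avram and Taqqu conjectured that the partial sums of a heavy-tailed moving average converge to a stable Lévy process in Skorokhod's $M_2$ topology whenever all partial sums of the coefficients lie between zero and their total. This is the main theorem of Basrak and Krizmanić. We give a short proof based on a deterministic fact: such a filter turns $J_1$ convergence of paths into $M_2$ convergence. The theorem then follows from the classical limit theorem for i.i.d. sums and one moment bound. Finite and infinite filters, and all tail indices $\alpha\in(0,2)$, are treated together.

## 1. The theorem

Let $(Z_i)_{i\in\mathbb Z}$ be i.i.d. and regularly varying with index $\alpha\in(0,2)$. That is, for a slowly varying function $L$,
$$
P(|Z_1|>x)=x^{-\alpha}L(x),\qquad \lim_{x\to\infty}\frac{P(Z_1>x)}{P(|Z_1|>x)}=p=1-r .
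$$
If $\alpha=1$, assume that $Z_1$ is symmetric. Choose $a_n>0$ with $nP(|Z_1|>a_n)\to1$, so that $a_n\to\infty$. Put $\beta=0$ if $\alpha\le1$ and $\beta=EZ_1$ if $\alpha>1$.

Let $V$ be the $\alpha$-stable Lévy process with characteristic triple $(0,\mu,b)$, where
$$
\mu(dx)=\big(p\,1_{\{x>0\}}+r\,1_{\{x<0\}}\big)\,\alpha|x|^{-\alpha-1}dx,
$$
$b=(p-r)\alpha/(1-\alpha)$ for $\alpha\ne1$, and $b=0$ for $\alpha=1$.

Let $\varphi_0,\varphi_1,\dots$ be real numbers such that
$$
\sum_{j\ge0}|\varphi_j|^\delta<\infty\quad\text{for some }\delta\in(0,1]\text{ with }\delta<\alpha. \tag{1}
$$
Assume that $\Phi=\sum_{j\ge0}\varphi_j\neq0$ and
$$
0\le \frac1\Phi\sum_{j=0}^{s}\varphi_j\le1\qquad\text{for all }s\ge0. \tag{2}
$$
Define
$$
X_i=\sum_{j\ge0}\varphi_jZ_{i-j},\qquad V_n(t)=\frac1{a_n}\sum_{i=1}^{\lfloor nt\rfloor}(X_i-\Phi\beta),\quad t\in[0,1].
$$
The series converges absolutely almost surely, because $E\sum_j|\varphi_jZ_{i-j}|^\delta<\infty$.

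Let $D$ be the space of càdlàg functions on $[0,1]$, with supremum norm $\|\cdot\|$. **We extend each $x\in D$ by setting $x(t)=x(0)$ for $t<0$.** In particular, $0$ is a continuity point of $x$. The completed graph of $x$ is
$$
\Gamma_x=\big\{\big(t,\,(1-\theta)x(t-)+\theta x(t)\big):\ t,\theta\in[0,1]\big\}.
$$
The $M_2$ topology is induced by the Hausdorff distance $d(x,y)$ between $\Gamma_x$ and $\Gamma_y$, taken with respect to the maximum norm on $\mathbb R^2$. Matching points with the same $(t,\theta)$ shows that $d(x,y)\le\|x-y\|$. We write $\Rightarrow$ for convergence in distribution.

**Theorem.** *Under these assumptions, $V_n\Rightarrow\Phi V$ in $D$ with the $M_2$ topology.*

This contains Theorems 2.1 and 3.1 of Basrak and Krizmanić [3]. Their Theorem 3.1 assumes $\delta<\min\{1,\alpha\}$, while (1) also allows $\delta=1$ when $\alpha>1$.

## 2. Previous work and what is new

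Skorokhod [11] proved the i.i.d. case in the stronger $J_1$ topology. Avram and Taqqu [1] showed that $J_1$ convergence fails for finite moving averages with at least two nonzero coefficients. They proved $M_1$ convergence for nonnegative coefficients and conjectured the theorem above. Tyran-Kamińska [12] removed their extra assumptions for $\alpha\ge1$ and gave a general reduction from infinite to finite filters. For coefficients of arbitrary sign, Balan, Jakubowski and Louhichi [2] obtained convergence in the $S$ topology, which does not imply $M_2$ convergence.

The conjecture was settled in [3], in two stages.

1. For a finite filter, three summation identities compare $V_n$ with the random walk of the innovations. The two halves of the Hausdorff distance lead to five exceptional events. These are estimated separately, the main ones through the probability of two nearby large innovations.
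2. An infinite filter is approximated by finite ones through a double limit, separately for $\alpha\le1$ and $\alpha>1$.

For $\alpha>1$, the second stage needs an estimate that uses cancellation. The arXiv version of [3], which is the version I consulted, bounds the truncation error by a quantity that is at least $a_n^{-1}\sum_{j>q}|\varphi_j|\sum_{i=1}^n|Z_{i-q}|$. For an infinite filter this diverges with $n$, by the law of large numbers. Lemma 2 of [12] supplies a suitable estimate. The simplest complete earlier proof that I know is therefore the first stage of [3] combined with that lemma.

Krizmanić [6] follows the same two stages for random coefficients; see [7, 8] for further extensions. Basrak, Planinić and Soulier [4] give a more general approach to such limits, using point processes of clusters and decorated càdlàg functions.

**What is new here is the proof, and in particular the deterministic Proposition of Section 3.** It replaces the first stage entirely, with no exceptional events and no estimates on pairs of large innovations. It applies directly to infinite filters, so no approximation by finite filters is needed. What remains is to discard the innovations with index $i\le0$, which is done by dominated convergence.

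Three ideas are borrowed, and the versions we need are proved below.

- Testing $M_2$ convergence by local suprema and infima goes back to Skorokhod [10]; see also [13, §12.11].
- Writing the partial sums as a combination of shifted random walks appears in [12], for finite nonnegative filters. The continuity of addition used there fails when the signs differ.
- The moment bound is a standard truncation argument, of the kind used in [12].

## 3. The filter turns $J_1$ convergence into $M_2$ convergence

Multiplication by a constant is $M_2$-continuous. Dividing the coefficients by $\Phi$, we assume from now on that $\Phi=1$. For $x\in D$ define
$$
(T_nx)(t)=\sum_{j\ge0}\varphi_j\,x(t-j/n),\qquad t\in[0,1].
$$
The series converges uniformly, so $T_nx\in D$.

Recall that $x_n\to x$ in $J_1$ if there are increasing homeomorphisms $\lambda_n$ of $[0,1]$ with
$$
\|\lambda_n-\mathrm{id}\|\to0\quad\text{and}\quad\|x_n-x\circ\lambda_n\|\to0. \tag{3}
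$$
We set $\lambda_n(t)=t$ for $t<0$.

**Proposition.** *Suppose that $\sum_j|\varphi_j|<\infty$, that $\sum_j\varphi_j=1$, and that every partial sum $\varphi_0+\dots+\varphi_s$ lies in $[0,1]$. If $x_n\to x$ in $J_1$ and $x$ is continuous at $1$, then $T_nx_n\to x$ in $M_2$.*

The idea is that, near any given time, $x_n$ looks like a single step. The filter multiplies the height of that step by a partial sum of the coefficients, so it cannot overshoot.

*Proof.* Write $y_n=T_nx_n$.

**Step 1. If $t_n\to t$ in $[0,1]$, then there are $\theta_n\in[0,1]$ such that**
$$
y_n(t_n)=x(t-)+\theta_n\big(x(t)-x(t-)\big)+o(1). \tag{4}
$$

Put $s_{nj}=\lambda_n(t_n-j/n)$. For each fixed $j$ we have $s_{nj}\to t$. Since $x$ is càdlàg, (3) gives
$$
x_n(t_n-j/n)=x(t-)+1_{\{s_{nj}\ge t\}}\big(x(t)-x(t-)\big)+e_{nj},
$$
where $e_{nj}\to0$ for each $j$, and $e_{nj}$ is bounded uniformly in $n$ and $j$. Multiply by $\varphi_j$ and sum over $j$. Dominated convergence gives $\sum_j\varphi_je_{nj}\to0$, so (4) holds with
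$$
\theta_n=\sum_{j:\ s_{nj}\ge t}\varphi_j .
$$
As $j$ increases, $s_{nj}$ decreases to $-\infty$. Hence $\theta_n$ is either an empty sum or a partial sum $\varphi_0+\dots+\varphi_s$, and so $\theta_n\in[0,1]$.

**Step 2. If $0\le u<v\le1$ are continuity points of $x$ and $J=[u,v]$, then**
$$
\sup_Jy_n\to\sup_Jx\quad\text{and}\quad\inf_Jy_n\to\inf_Jx. \tag{5}
$$

By (4), $y_n(t)\to x(t)$ at every continuity point $t$ of $x$. These points are dense and include $v$, and $x$ is right-continuous. Therefore $\liminf_n\sup_Jy_n\ge\sup_Jx$.

For the reverse inequality, choose a subsequence and points $t_n\in J$ along which $y_n(t_n)\to\limsup_n\sup_Jy_n$ and $t_n\to t\in J$. Applying (4) along this subsequence gives
$$
\limsup_n\,\sup_Jy_n\le\max\{x(t-),x(t)\}\le\sup_Jx,
$$
where for $t=u$ we use $x(u-)=x(u)$. The statement for infima follows by changing the signs of $x_n$ and $x$.

**Step 3. The limits (5) imply $d(y_n,x)\to0$.**

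Fix $\varepsilon>0$. Cut $[0,1]$ into finitely many intervals $J$ as in Step 2, each shorter than $\varepsilon$. This is possible because the continuity points of $x$ are dense and include $0$ and $1$. For large $n$, on each of these intervals, the suprema of $x$ and $y_n$ differ by less than $\varepsilon$, and so do the infima.

Let $(t,z)\in\Gamma_{y_n}$, and let $J$ be the leftmost of the intervals that contains $t$. Then $z\in[\inf_Jy_n,\sup_Jy_n]$. The part of $\Gamma_x$ over $J$ is compact and connected, so it attains every height in $[\inf_Jx,\sup_Jx]$. It therefore contains a point within distance $\varepsilon$ of $(t,z)$. The same argument applies with $x$ and $y_n$ exchanged, so $d(y_n,x)\le\varepsilon$. ∎

## 4. Proof of the Theorem

Put
$$
\xi_i=Z_i-\beta,\qquad S_k=\sum_{i=1}^k\xi_i,\qquad S_k^*=\max_{0\le l\le k}|S_l|,\qquad W_n(t)=\frac{S_{\lfloor nt\rfloor}}{a_n},
$$
and let $m_n=E[Z_1;\,|Z_1|\le a_n]$. We use two classical facts about the innovations, both of which are also used in [3].

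**Karamata's theorem** (see [9]) gives
$$
\frac{nE[Z_1^2;\,|Z_1|\le a_n]}{a_n^2}\to\frac{\alpha}{2-\alpha},\qquad
\frac{nE[|Z_1|^\delta;\,|Z_1|>a_n]}{a_n^\delta}\to\frac{\alpha}{\alpha-\delta},\qquad
\frac{n(m_n-\beta)}{a_n}\to b. \tag{6}
$$
For $\alpha=1$, the last expression vanishes by symmetry.

**Skorokhod's theorem for i.i.d. sums** ([11]; [9, Corollary 7.1]) gives
$$
W_n\Rightarrow V\quad\text{in }(D,J_1). \tag{7}
$$
It is often stated with centering $m_n$ and limiting triple $(0,\mu,0)$. Centering at $\beta$ adds the function $\lfloor nt\rfloor(m_n-\beta)/a_n$, which converges uniformly to $bt$ by (6).

### The main term

By (7) and Skorokhod's representation theorem [5, Theorem 6.7], there are copies of $W_n$ and $V$ such that $W_n\to V$ in $J_1$ almost surely. A Lévy process is almost surely continuous at time $1$. Applying the Proposition path by path gives
$$
T_nW_n\Rightarrow V\quad\text{in }(D,M_2). \tag{8}
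$$
Here $T_n$ is measurable, because evaluations generate the $J_1$ Borel $\sigma$-field and $M_2$ is weaker than $J_1$.

### A moment bound

We claim that
$$
C:=\sup_nE\big[(S_n^*/a_n)^\delta\big]<\infty. \tag{9}
$$
For fixed $n$, the variables $\eta_i=Z_i1_{\{|Z_i|\le a_n\}}-m_n$ are i.i.d., bounded and centered, and
$$
S_n^*\le\max_{k\le n}\Big|\sum_{i=1}^k\eta_i\Big|+\sum_{i=1}^n|Z_i|1_{\{|Z_i|>a_n\}}+n|m_n-\beta|.
$$
Use the subadditivity of $u\mapsto u^\delta$, and apply Jensen's inequality and Doob's $L^2$ inequality to the first term. This gives
$$
E\big[(S_n^*)^\delta\big]\le\big(4nE[Z_1^2;\,|Z_1|\le a_n]\big)^{\delta/2}+nE[|Z_1|^\delta;\,|Z_1|>a_n]+\big(n|m_n-\beta|\big)^\delta .
$$
Each term is $O(a_n^\delta)$ by (6), which proves (9).

### The remainder

Let $k=\lfloor nt\rfloor$. Separating the innovations with positive index from the others gives
$$
\sum_{i=1}^k\xi_{i-j}=S_{(k-j)^+}+\sum_{i=1}^{k\wedge j}\xi_{i-j}.
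$$
We have $S_{(k-j)^+}=a_nW_n(t-j/n)$ and $X_i-\beta=\sum_j\varphi_j\xi_{i-j}$. Multiplying by $\varphi_j/a_n$ and summing over $j$ therefore gives
$$
V_n(t)-T_nW_n(t)=\frac1{a_n}\sum_{j\ge0}\varphi_j\sum_{i=1}^{k\wedge j}\xi_{i-j}.
$$
By subadditivity and stationarity,
$$
E\|V_n-T_nW_n\|^\delta\le\sum_{j\ge0}|\varphi_j|^\delta\,E\big[(S^*_{n\wedge j}/a_n)^\delta\big].
$$
Each expectation on the right is at most $C$, by (9). For fixed $j$ it tends to $0$, since $E[(S_j^*)^\delta]<\infty$ and $a_n\to\infty$. By (1) and dominated convergence, the sum tends to $0$.

Thus $d(V_n,T_nW_n)\le\|V_n-T_nW_n\|\to0$ in probability. By (8) and Slutsky's theorem [5, Theorem 3.1], $V_n\Rightarrow V$ in $(D,M_2)$. ∎

**Remark.** Independence and regular variation were used only to obtain (7) and (9). The same proof therefore applies to any strictly stationary sequence $(\xi_i)$ and any $a_n\to\infty$ such that (9) holds for some $\delta\in(0,1]$ and $W_n\Rightarrow W$ in $J_1$, with $W$ almost surely continuous at $1$. If $\sum_j|\varphi_j|^\delta<\infty$ and (2) holds, the conclusion is
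$$
\frac1{a_n}\sum_{i=1}^{\lfloor n\,\cdot\rfloor}\sum_{j\ge0}\varphi_j\xi_{i-j}\Rightarrow\Phi W\quad\text{in }(D,M_2).
$$
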